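\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{p'\to p}}

\begin{document}

\title[Normalized solutions of arbitrary mass]{Infinitely many normalized solutions of arbitrary mass for a fourth-order Schr\"odinger equation with positive second-order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$\Delta^2u+\mu\Delta u-\lambda u=|u|^{p-2}u\quad\text{in }\R^N,\qquad \int_{\R^N}u^2=a^2,$$
with $N\ge2$, $\mu>0$ and an $L^2$-supercritical exponent $p>2+\frac8N$. Luo and Yang found two solutions when $N\geq5$, $p<\min\{4,4^*\}$ and the mass is small. We prove that for \emph{all} $a,\mu>0$ and all $p<4^*=\frac{2N}{(N-4)^+}$ there are infinitely many radial solutions, with energies tending to $+\infty$. If $p<4$ and $p\le 4^*$, there is, again for all $a,\mu>0$, a second sequence of solutions. These are nonradial, and their energies tend to $-\frac{a^2\mu^2}{8}$ from below. The restriction $p<4$ is optimal: for $4\le p<4^*$ and small mass, every solution has positive energy. For $p<\min\{4,4^*\}$ and small mass, the radial solution of nonpositive energy is unique up to sign, and we determine its asymptotic profile. The main tool is an equipartition estimate for solutions with small $L^p$-norm.
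\end{abstract}

\maketitle

\section{Introduction and Main Result}

We look for pairs $(\lambda,u)\in\R\times H^2(\R^N)$, with $u$ real-valued, that solve
\begin{equation}\label{eq}
\Delta^2u+\mu\Delta u-\lambda u=|u|^{p-2}u,\qquad x\in\R^N,
\end{equation}
and have prescribed mass
\begin{equation}\label{mass}
\int_{\R^N}u^2=a^2 .
\end{equation}
Throughout, $N\ge2$, $a,\mu>0$, and $p$ is a finite exponent with $\bar p<p\le4^*$. We use the notation
$$\bar p=2+\frac8N,\qquad 4^*=\frac{2N}{(N-4)^+},\qquad \gamma_p=\frac{N(p-2)}{4p}\in\Big(\frac2p,1\Big].$$
The solutions are the critical points of
$$E_\mu(u)=\frac12\|\Delta u\|_2^2-\frac\mu2\|\nabla u\|_2^2-\frac1p\|u\|_p^p$$
on $S_a=\{u\in H^2(\R^N):\|u\|_2=a\}$, where $E_\mu$ is unbounded from below. They are profiles of standing waves for the mixed dispersion Schr\"odinger equation of Karpman \cite{Ka}. Since $\mu>0$, the symbol $|\xi|^4-\mu|\xi|^2$ attains its minimum $-\frac{\mu^2}4$ on a sphere. The corresponding energy threshold on $S_a$ is $-\frac{a^2\mu^2}8$. After scaling, the problem depends on $a$ and $\mu$ only through
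\begin{equation}\label{b}
b:=a\Big(\frac\mu2\Big)^{\frac{p\gamma_p-2}{p-2}}.
\end{equation}

For $\mu\le0$ and $p<\bar p$, ground states were studied by D. Bonheure et al. in \cite{BCDN}. For $\mu<0$ and $\bar p<p<4^*$, D. Bonheure et al. \cite{BCGJ} obtained ground states and infinitely many radial solutions in a range of masses. The case $\mu>0$, $p\le\bar p$ is treated in \cite{BFJ,FJMM}.

In \cite{LY}, X. Luo and T. Yang considered $\mu>0$, $N\ge5$ and $\bar p<p<\min\{4,4^*\}$. For $b$ below an explicit constant they found two radial solutions: a radial local minimizer with energy below $-\frac{a^2\mu^2}8$, and a mountain pass solution with positive energy. They showed that both change sign if moreover $N<8$ and $p<\frac{2(N-2)}{N-4}$.

In \cite{FJMM}, A. J. Fern\'andez et al. found local minimizers without symmetry for the same exponents, when the mass lies below a finite threshold. For $p\ge4$ and small mass they showed that their local minimization problem has no solution. They also expressed the expectation that, for $\mu>0$, the equation has infinitely many solutions.

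In \cite{SYZ}, J. Sun et al. obtained a ground state (for $p<4$) and a solution of positive energy without working in the radial class. They included $p=4^*$ for $N\ge9$. Their results also require $b$ to be small.

For fixed $\lambda$ close to $-\frac{\mu^2}4$, E. Lenzmann and T. Weth \cite{LW} and R. Mandel and D. Oliveira e Silva \cite{MO} computed the asymptotics of least action levels. They deduced symmetry breaking for $p<\frac{2(N+1)}{N-1}$, a range which lies below $\bar p$.

The following table compares the results known to us for $\mu>0$ and $p>\bar p$ with those proved here.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $b$ & Solutions & Reference\\ \hline
$p<4$, $p<4^*$ & small & two radial solutions & \cite{LY}\\ \hline
$p<4$, $p<4^*$ & bounded & a local minimizer & \cite{FJMM}\\ \hline
$p<4$, $p\le4^*$ & small & two solutions & \cite{SYZ}\\ \hline
$4\le p<4^*$ & small & one solution & \cite{SYZ}\\ \hline
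$p<4^*$ & arbitrary & infinitely many, $E_\mu\to+\infty$ & Theorem \ref{th1}\\ \hline
$p<4$, $p\le4^*$ & arbitrary & infinitely many, $E_\mu<-a^2\mu^2/8$ & Theorem \ref{th1}\\ \hline
$4\le p<4^*$ & small & none with $E_\mu\le0$ & Theorem \ref{th2}\\ \hline
$p<4$, $p<4^*$ & small & exactly one radial pair with $E_\mu\le0$ & Theorem \ref{th2}\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{th1}
Let $N\ge2$, and let $a>0$ and $\mu>0$ be arbitrary.

\noindent\textbf{(1)} If $\bar p<p<4^*$, then \eqref{eq}--\eqref{mass} has a sequence of radial solutions $(\hat\lambda_k,\hat u_k)$ with $\hat\lambda_k<-\frac{\mu^2}4$, $\hat\lambda_k\to-\infty$ and $E_\mu(\hat u_k)\to+\infty$.

\noindent\textbf{(2)} If $\bar p<p<4$ (so that $N\ge5$) and $p\le4^*$, then \eqref{eq}--\eqref{mass} has a sequence of nonradial, $O(2)\times O(N-2)$-invariant solutions $(\tilde\lambda_k,\tilde u_k)$ with $E_\mu(\tilde u_k)<-\frac{a^2\mu^2}8$ and $\tilde\lambda_k<-\frac{\mu^2}4$. As $k\to\infty$,
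$$E_\mu(\tilde u_k)\to-\frac{a^2\mu^2}8,\qquad \tilde\lambda_k\to-\frac{\mu^2}4,\qquad \|\tilde u_k\|_p\to0,\qquad
\frac{E_\mu(\tilde u_k)+\frac{a^2\mu^2}8}{\tilde\lambda_k+\frac{\mu^2}4}\to\frac{4-p}{2p}\,a^2 .$$

\noindent\textbf{(3)} If $p<4^*$, all these solutions change sign.
\end{theorem}

To state the second result, let $J_\nu$ be the Bessel function of the first kind and put
\begin{equation}\label{w0}
\psi(x)=|x|^{-\frac{N-2}2}J_{\frac{N-2}2}(|x|),\qquad w_0=\Big(\frac{2|\Sp|}{\pi\|\psi\|_p^p}\Big)^{\frac1{p-2}}\psi .
\end{equation}
We have $\psi\in L^p$, because $\psi=O(|x|^{-\frac{N-1}2})$ and $p>\frac{2N}{N-1}$.

\begin{theorem}\label{th2}
Let $N\ge2$ and $\bar p<p<4^*$. There is $b_0=b_0(N,p)>0$ such that the following holds for $b<b_0$.

\noindent\textbf{(1)} If $p\ge4$, every solution $(\lambda,u)\in\R\times H^2(\R^N)$ of \eqref{eq}--\eqref{mass} has $E_\mu(u)>0$.

\noindent\textbf{(2)} If $p<4$, then \eqref{eq}--\eqref{mass} has exactly one pair $(\lambda,\pm u)$ of radial solutions with $E_\mu(u)\le0$. Write $\lambda=-\frac{\mu^2}4(1+\e)$. As $b\to0^+$,
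$$\e=(1+o(1))\Big(\frac{2b^2}{\|w_0\|_p^p}\Big)^{\frac{2(p-2)}{4-p}},\qquad
E_\mu(u)=-\frac{a^2\mu^2}8\Big(1+\frac{4-p}p\,\e+o(\e)\Big),$$
and, for the appropriate sign of $u$,
$$\Big(\frac{\mu^2\sqrt\e}4\Big)^{-\frac1{p-2}}u\big(\sqrt{2/\mu}\;\cdot\big)\to w_0\quad\text{in }L^p(\R^N).$$
\end{theorem}

\begin{remark}
Theorem \ref{th1} replaces each of the two solutions of \cite[Theorem 1.1]{LY} by an infinite sequence, and it needs no condition on $a$ or $\mu$. By Theorem \ref{th2}-(1), Theorem \ref{th1}-(2) is false for every $p\in(\bar p,4^*)$ with $p\ge4$. Unlike the nonexistence result of \cite{FJMM}, Theorem \ref{th2}-(1) covers all solutions, including those whose multiplier is embedded in the essential spectrum. Theorem \ref{th2}-(2) shows that the radial ground state of \cite{LY} is unique up to sign for small $b$. It also shows that the second sequence cannot be found among radial functions.

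The constant $b_0$ is not explicit. We make no claim about ground states of large mass, or about high energy solutions when $p=4^*$.
\end{remark}

Let us describe the main difficulty. The convex-concave geometry used in \cite{LY,SYZ} rests on a barrier of positive energy around the local minimizer. For large $b$ this barrier is lost. For Theorem \ref{th1}-(1) this is harmless. We use the linking of T. Bartsch and S. de Valeriola \cite{BV} and the augmented functional of L. Jeanjean \cite{Je}, and observe that a high energy level forces $\lambda<-\frac{\mu^2}4$.

Below the threshold the loss is serious. Truncation combined with the genus is a familiar device (see \cite{GP}), but it is normally the barrier which shows that critical points of the truncated functional solve the original equation. We replace it by Proposition \ref{equi}. For $\mu=2$, it says that a solution of bounded mass and small $L^p$-norm satisfies
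$$\|(\Delta+1)u\|_2^2\approx-(\lambda+1)\|u\|_2^2\approx\tfrac12\|u\|_p^p .$$
Its energy therefore differs from the threshold by about $(\frac14-\frac1p)\|u\|_p^p$, which explains the role of $p=4$. We truncate so that every spurious critical point is a multiple of a true solution with a fixed small $L^p$-norm. Spurious critical values then stay away from the threshold, while the minimax values accumulate there.

Proposition \ref{equi} rests on the classical device of writing a resolvent as an integral of the Schr\"odinger group (see \cite{Kato}). Test functions whose Fourier transform concentrates near the sphere come from \cite{BFJ,FJMM,LW}. The constant in \eqref{w0} agrees with the expansion of the radial least action level in \cite{LW}. Bessel profiles are also known for small spots of the planar Swift--Hohenberg equation \cite{LS}.

Section 2 contains the linear estimates and the equipartition estimate. In Section 3 we construct the minimax levels, and in Section 4 we prove compactness at these levels. The theorems are proved in Section 5.

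\medskip
\noindent\textbf{Notations:} $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, $p'=\frac p{p-1}$, and $\op{\cdot}$ is the operator norm from $L^{p'}$ to $L^p$. We use $\|u\|_{H^2}^2=\|\Delta u\|_2^2+\|u\|_2^2$ and $S_{a,r}=S_a\cap H^2_{rad}$. The Fourier transform $\mathcal F$ is unitary, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. We write $f(u)=|u|^{p-2}u$ and $(s\star u)(x)=e^{Ns/2}u(e^sx)$. The letters $c,C$ denote positive constants.

\section{Preliminaries}

Put $A=-\Delta-1$ and
$$Q(u)=\|Au\|_2^2,\qquad M(u)=\|u\|_2^2,\qquad P(u)=\|u\|_p^p,\qquad J(u)=\tfrac12Q(u)-\tfrac1pP(u).$$
The substitution $u(x)=(\frac\mu2)^{\frac2{p-2}}v(\sqrt{\mu/2}\,x)$, $\lambda=-\frac{\mu^2}4(1+\e)$ turns \eqref{eq} into
\begin{equation}\label{eqs}
A^2v+\e v=f(v),
\end{equation}
and for $u\in S_a$ it gives
\begin{equation}\label{scale}
\|v\|_2=b,\qquad E_\mu(u)=\frac{a^2\mu^2}4\Big(\frac{J(v)}{b^2}-\frac12\Big).
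\end{equation}
\textbf{From now on we therefore take $\mu=2$}, so that $b=a$. We write $E=E_2=J-\frac12M$.

We shall use the inequalities
\begin{equation}\label{GN}
\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2,\qquad \|u\|_p\le C\|u\|_2^{1-\gamma_p}\|\Delta u\|_2^{\gamma_p}.
\end{equation}
Let
$$Z(u)=\frac12\frac{d}{ds}\Big|_{s=0}E(s\star u)=\|\Delta u\|_2^2-\|\nabla u\|_2^2-\gamma_pP(u).$$
If $p<4^*$, every $H^2$ solution of \eqref{eqs} satisfies the Pohozaev identity $Z(u)=0$; see \cite{BCGJ}. The usual proof, by multiplication with a cut-off of $x\cdot\nabla u$, applies to every $\e\in\R$. Note that
\begin{equation}\label{EZ}
E(u)-\frac{Z(u)}{p\gamma_p}=\Big(\frac12-\frac1{p\gamma_p}\Big)\|\Delta u\|_2^2-\Big(1-\frac1{p\gamma_p}\Big)\|\nabla u\|_2^2 .
\end{equation}

Since $p>\bar p$, we can fix a number $\beta$ with
$$\frac2p<\beta<\gamma_p,\qquad\beta\ne\frac12 .$$
Then $\beta<1$, and $\beta>\frac12$ whenever $p<4$. The constants in this section depend only on $N$, $p$ and $\beta$.

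\begin{lemma}\label{res}
For $\tau>0$ and $\delta\ge0$,
\begin{equation}\label{res2}
\op{((A-i\tau)^2-\delta^2)^{-1}}\le C\big(1+(\tau\max\{\tau,\delta\})^{\beta-1}\big).
\end{equation}
Moreover, $\op{(A-i\tau)^{-3}}\le C\tau^{2\beta-3}$ for $0<\tau\le1$.
\end{lemma}

\begin{proof}
Let $g(s)=\delta^{-1}\sin(\delta s)$, with $g(s)=s$ if $\delta=0$. Since $\int_0^\infty g(s)e^{-zs}ds=(z^2+\delta^2)^{-1}$ for $\operatorname{Re}z>0$, we have
$$((A-i\tau)^2-\delta^2)^{-1}=-\int_0^\infty g(s)e^{-\tau s}e^{-isA}\,ds .$$
Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $s_0=1/\max\{1,\delta\}$ and $g_0(s)=\chi(s/s_0)g(s)$. Then $g_0(0)=0$, $g_0'(0)=1$ and $\|g_0\|_{L^1}+\|g_0''\|_{L^1}\le C$. Two integrations by parts give
$$\Big|\int_0^\infty g_0(s)e^{-(\tau+it)s}ds\Big|\le\frac C{1+t^2},\qquad t\in\R .$$
The symbol of $A$ is $t=|\xi|^2-1$. Hence the contribution of $g_0$ is uniformly bounded from $H^{-2}$ to $H^2$, and so from $L^{p'}$ to $L^p$.

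For $g-g_0$ we use the dispersive estimate
$$\op{e^{-isA}}\le Cs^{-N(\frac12-\frac1p)}=Cs^{-2\gamma_p}.$$
The interval $(s_0,1)$ is nonempty only if $\delta>1$. It then contributes at most $C\delta^{-1}\int_{1/\delta}^\infty s^{-2}ds=C$. The interval $(1,\infty)$ contributes at most $C\int_0^\infty|g(s)|s^{-2\beta}e^{-\tau s}ds$. This is at most $C\tau^{2\beta-2}$, because $|g(s)|\le s$. For $\delta>0$ it is also at most $C(\tau\delta)^{\beta-1}$, because $|g(s)|\le s^\beta\delta^{\beta-1}$. This proves \eqref{res2}.

The last assertion follows in the same way with $g(s)=s^2$ and $s_0=1$.
\end{proof}

\begin{lemma}\label{K}
Let $K_\delta=\delta(A^2+\delta^2)^{-1}$ for $0<\delta\le1$, and let primes denote derivatives in $\delta$. Then
$$\op{K_\delta}\le C(1+\delta^{2\beta-1}),\qquad \op{K_\delta'}\le C\delta^{2\beta-2},\qquad \op{K_\delta''}\le C\delta^{2\beta-3}.$$
If $p<4$, there is a bounded operator $K_0:L^{p'}\to L^p$ with $\op{K_\delta-K_0}\le C\delta^{2\beta-1}$, and
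\begin{equation}\label{K0}
K_0g=\frac{\pi}{2|\Sp|}\langle g,\psi\rangle\psi\qquad\text{for all radial }g\in L^{p'}.
\end{equation}
In particular, $K_0f(w_0)=w_0$.
\end{lemma}

\begin{proof}
The map $\delta\mapsto K_\delta$ is smooth with values in the bounded operators from $H^{-2}$ to $H^2$. The symbols of $K_\delta$, $K'_\delta$ and $K''_\delta$ are
$$\operatorname{Im}(t-i\delta)^{-1},\qquad \operatorname{Re}(t-i\delta)^{-2},\qquad \operatorname{Re}\big(2i(t-i\delta)^{-3}\big).$$
An operator from $L^{p'}$ to $L^p$ has the same norm as its adjoint. So Lemma \ref{res} gives the bounds on $K_\delta'$ and $K_\delta''$. Integration in $\delta$ gives the bound on $K_\delta$ and, when $\beta>\frac12$, the limit $K_0$.

For a Schwartz function $g$, the Poisson kernel $\frac{\delta}{t^2+\delta^2}$ yields the pointwise limit
$$K_\delta g(x)\to\frac\pi2(2\pi)^{-N/2}\int_{\Sp}\mathcal Fg(\omega)e^{ix\cdot\omega}d\omega .$$
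We have $\int_{\Sp}e^{ix\cdot\omega}d\omega=(2\pi)^{N/2}\psi(x)$. Hence, for radial $g$, $\mathcal Fg=|\Sp|^{-1}\langle g,\psi\rangle$ on $\Sp$. Now \eqref{K0} follows by density.
\end{proof}

We measure the size of $u\in H^2\setminus\{0\}$ by
$$\Theta(u)=P(u)^{1-\frac2p}+M(u)^{1-\beta}P(u)^{\beta-\frac2p}.$$
All three exponents are positive. The next result is the key to the paper. It assumes no symmetry and no sign of $\e$.

\begin{proposition}\label{equi}
There are $\theta_0,C>0$ with the following property. If $u\in H^2\setminus\{0\}$ solves \eqref{eqs} for some $\e\in\R$ and $\Theta(u)\le\theta_0$, then
\begin{equation}\label{equi1}
\Big|\frac{\e M(u)}{P(u)}-\frac12\Big|+\Big|\frac{Q(u)}{P(u)}-\frac12\Big|+\Big|\frac{J(u)}{P(u)}-\frac{p-4}{4p}\Big|\le C\,\Theta(u).
\end{equation}
Moreover, $\frac14P(u)\le\e M(u)\le P(u)$, so that $\e>0$. If $p<4$, then also $J(u)\le-\ell P(u)$, where $\ell=\frac{4-p}{8p}$.
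\end{proposition}

\begin{proof}
We omit the argument $u$ and put $h=P/M$. Testing \eqref{eqs} with $u$ gives
\begin{equation}\label{neh}
Q+\e M=P .
\end{equation}
Let $\nu$ be the image of the measure $|\mathcal Fu|^2d\xi$ under $\xi\mapsto t=|\xi|^2-1$. Then $\int d\nu=M$, $\int t^2d\nu=Q$ and $\int|t|\,d\nu\le\sqrt{MQ}$.

We have $\mathcal F(f(u))=(t^2+\e)\mathcal Fu$ and $\|f(u)\|_{p'}^2=P^{2-2/p}$. Apply the operator in \eqref{res2} to $f(u)$ and pair the result with $f(u)$. Whenever $\tau\max\{\tau,\delta\}\ge h/100$, this gives
\begin{equation}\label{D}
|D|\le C(1+h^{\beta-1})P^{2-\frac2p}=C\Theta P,\qquad\text{where }D:=\int\frac{(t^2+\e)^2}{(t-i\tau)^2-\delta^2}\,d\nu .
\end{equation}
Choose $\theta_0$ so small that this forces $|D|<P/2$. We distinguish three cases.

\emph{Case (i): $|\e|\le h/100$.} Take $\delta=0$ and $\tau^2=h/100$. Since $|t^2+\e|\le t^2+\tau^2$,
$$\Big|\frac{(t^2+\e)^2}{(t-i\tau)^2}-(t^2+\e)\Big|=\frac{|t^2+\e|\,|\e+\tau^2+2i\tau t|}{t^2+\tau^2}\le2\tau^2+2\tau|t| .$$
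By \eqref{neh} we have $\int(t^2+\e)d\nu=P$ and $Q\le2P$. Hence $|D-P|\le(\frac1{50}+\frac{\sqrt2}5)P<\frac P2$, a contradiction.

\emph{Case (ii): $\e<-h/100$.} Take $\delta=\sqrt{-\e}$ and $\tau=\frac h{50\delta}$. The integrand of $D$ equals $(t^2-\delta^2)x_+x_-$, where $x_\pm=\frac{t\pm\delta}{t\pm\delta-i\tau}$. Since $|x_\pm|\le1$ and $|t\pm\delta|\,|x_\pm-1|\le\tau$,
$$|(t^2-\delta^2)(x_+x_--1)|\le\tau(|t-\delta|+|t+\delta|)\le2\tau(|t|+\delta).$$
By \eqref{neh}, $Q=P+\delta^2M\le101\delta^2M$. Hence $|D-P|\le2(\sqrt{101}+1)\tau\delta M<\frac P2$, again a contradiction.

\emph{Case (iii): $\e>h/100$.} This is the only remaining case. Take $\delta=0$ and $\tau=\sqrt\e$. The integrand of $D$ is then $(t+i\tau)^2$, so $\operatorname{Re}D=Q-\e M$. Thus $|Q-\e M|\le C\Theta P$ by \eqref{D}. Together with \eqref{neh}, this gives \eqref{equi1}. The other assertions follow after decreasing $\theta_0$.
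\end{proof}

\section{The minimax levels $c_k$ and $d_k$}

We first construct levels below the threshold. Assume that $p<4$ and $p\le4^*$, so that $N\ge5$. Let $X$ be the space of $O(2)\times O(N-2)$-invariant functions in $H^2(\R^N)$. By \cite{Li}, $X$ embeds compactly in $L^r$ for $2<r<\frac{2N}{N-2}$.

\begin{lemma}\label{sob}
There is $C_1>0$ such that $\|v\|_p^2\le C_1(Q(v)+M(v))$ for all $v\in X$, and
$$\|v_n\|_p^2\le C_1Q(v_n)+o(1)\qquad\text{whenever }v_n\rightharpoonup0\text{ in }X.$$
\end{lemma}

\begin{proof}
The first assertion is the Sobolev inequality. For the second, take $\zeta\in C_c^\infty(\R^N)$ with $\zeta=1$ on $\{|\xi|\le2\}$, and let $y_n=\mathcal F^{-1}(\zeta\mathcal Fv_n)$. For $r>2$ close to $2$, Young's inequality gives $\|y_n\|_p\le C\|v_n\|_r\to0$. Also $\|v_n-y_n\|_p^2\le C\|v_n-y_n\|_{H^2}^2\le CQ(v_n)$.
\end{proof}

Given $a>0$, fix $\sigma>0$ so small that $\eta:=\sigma^{\frac p2-1}$ satisfies
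\begin{equation}\label{sigma}
C_1\eta\le\tfrac12,\qquad \eta+a^{2-2\beta}\sigma^{\frac{p\beta}2-1}\le\theta_0 .
\end{equation}
Define
$$G(s)=\begin{cases}\frac1ps^{p/2},&0\le s\le\sigma,\\[2pt] \frac1p\sigma^{p/2}+\frac\eta2(s-\sigma),&s\ge\sigma,\end{cases}
\qquad\qquad I(u)=\frac12Q(u)-G(\|u\|_p^2).$$
The function $G$ is $C^1$, increasing and convex, and
\begin{equation}\label{G}
0\le G(s)\le sG'(s)\le\tfrac\eta2s .
\end{equation}
The functional $I$ is even and of class $C^1$, and $I(u)=J(u)$ when $\|u\|_p^2\le\sigma$. By Lemma \ref{sob},
\begin{equation}\label{coer}
I(u)\ge\tfrac14Q(u)-\tfrac14a^2\qquad\text{on }X\cap S_a .
\end{equation}
Let $\Sigma_k$ be the family of compact symmetric subsets of $X\cap S_a$ of Krasnosel'skii genus at least $k$, and set
$$c_k=\inf_{B\in\Sigma_k}\max_{B}I .$$

\begin{lemma}\label{ck}
We have $-\infty<c_k<0$ for all $k$, and $c_k\to0$.
\end{lemma}

\begin{proof}
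The lower bound follows from \eqref{coer}. Let $Y\subset L^2(\Sp)$ be the $k$-dimensional space of real polynomials of degree less than $k$ in $\omega_1^2+\omega_2^2$. Let $Y_1$ be its unit sphere. Fix a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$. For $y\in Y_1$ and $0<\delta<\frac12$, define $v_{\delta,y}$ by
$$\mathcal Fv_{\delta,y}(\xi)=\frac1\delta\,\phi\Big(\frac{|\xi|-1}\delta\Big)\,y\Big(\frac\xi{|\xi|}\Big).$$
The right side is real, even and invariant, so $v_{\delta,y}\in X$. The mass $M(v_{\delta,y})$ does not depend on $y$ and is at most $C/\delta$. Also $Q(v_{\delta,y})\le9\delta^2M(v_{\delta,y})$.

As $\delta\to0$,
$$v_{\delta,y}(x)\to(2\pi)^{-N/2}\int_{\Sp}y(\omega)e^{ix\cdot\omega}d\omega$$
uniformly for $|x|\le1$ and $y\in Y_1$. The limit is a nonzero real-analytic function of $x$, and $Y_1$ is compact. Hence $\|v_{\delta,y}\|_p\ge c>0$ for all $y\in Y_1$ and all small $\delta$.

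The set $B_\delta=\{av_{\delta,y}/\|v_{\delta,y}\|_2:y\in Y_1\}$ is a sphere in a $k$-dimensional subspace, so $B_\delta\in\Sigma_k$. Every $u\in B_\delta$ has $\|u\|_p^2\ge c\delta$, with $c$ independent of $\delta$. For small $\delta$ we get
$$I(u)\le\tfrac92a^2\delta^2-G(c\delta)=\tfrac92a^2\delta^2-\tfrac1p(c\delta)^{p/2}<0,$$
because $p<4$. Thus $c_k<0$.

Let $\{e_j\}$ be an orthonormal basis of $X$. A set of genus at least $k$ admits no odd continuous map into $\R^{k-1}\setminus\{0\}$. So it meets $\{e_1,\dots,e_{k-1}\}^\perp$. We can therefore choose $u_k\in X\cap S_a$, orthogonal to $e_1,\dots,e_{k-1}$, with $I(u_k)\le c_k+\frac1k$. By \eqref{coer} this sequence is bounded, and so $u_k\rightharpoonup0$. Lemma \ref{sob}, \eqref{sigma} and \eqref{G} give $I(u_k)\ge\frac14Q(u_k)-o(1)$. Hence $c_k\to0$.
\end{proof}

We next construct the high levels, following \cite{BV}. Assume now that $N\ge2$ and $\bar p<p<4^*$. Let $V_k$ be the span of the first $k$ vectors of an orthonormal basis of $H^2_{rad}$. The embedding $H^2_{rad}\subset L^p$ is compact, so
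$$\rho_k:=\inf\big\{\|u\|_{H^2}/\|u\|_p:\ 0\ne u\in H^2_{rad},\ u\perp V_{k-1}\big\}\to\infty .$$
Let $T_k=S_a\cap V_k$. Since $T_k$ is compact, there is $L=L_k>0$ such that, for all $u\in T_k$,
$$\|\Delta((-L)\star u)\|_2<\rho_k<\|\Delta(L\star u)\|_2,\qquad E((\pm L)\star u)<0 .$$
Let $\Gamma_k$ be the set of continuous maps $g:[0,1]\times T_k\to S_{a,r}$ which are odd in $u$ and satisfy $g(0,u)=(-L)\star u$ and $g(1,u)=L\star u$. It contains $(t,u)\mapsto((2t-1)L)\star u$. Put
$$d_k=\inf_{g\in\Gamma_k}\max_{[0,1]\times T_k}E\circ g .$$

\begin{lemma}\label{dk}
We have $d_k\to+\infty$. If $d_k>0$, there is a Palais--Smale sequence $\{u_n\}$ for $E|_{S_{a,r}}$ at level $d_k$ with $Z(u_n)\to0$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma_k$. The set
$$\mathcal O=\{v\in V_k:\|v\|_2\le a\}\cup\{(1+t)u:\ (t,u)\in[0,1]\times T_k,\ \|\Delta g(t,u)\|_2<\rho_k\}$$
is a bounded, open, symmetric neighbourhood of $0$ in $V_k$. Its boundary points have the form $(1+t)u$ with $\|\Delta g(t,u)\|_2=\rho_k$. By the Borsuk--Ulam theorem, the projection of $g(t,u)$ onto $V_{k-1}$ vanishes at one of them. For $v=g(t,u)$ at this point, $\|v\|_p\le\rho_k^{-1}(\rho_k^2+a^2)^{1/2}\le C$. By \eqref{GN}, $E(v)\ge\frac12\rho_k^2-a\rho_k-C$. Thus $d_k\to+\infty$.

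Now let $d_k>0$. As in \cite{Je}, consider $\tilde E(s,v)=E(s\star v)$ on $\R\times S_{a,r}$. It is of class $C^1$ and invariant under $(s,v)\mapsto(s,-v)$. Choose $g_n\in\Gamma_k$ with $\max E\circ g_n\le d_k+\frac1n$. We claim that for large $n$ there is a point $(s_n,v_n)$ with
$$|s_n|\le\frac2{\sqrt n},\qquad|\tilde E(s_n,v_n)-d_k|\le\frac2n,\qquad\|d\tilde E(s_n,v_n)\|\le\frac8{\sqrt n}.$$
Suppose not. Apply the quantitative deformation lemma \cite[Chapter 5]{Wi}, with an equivariant pseudo-gradient field, to the map $(0,g_n)$. This produces a map $(\alpha,g)$ with $\alpha$ even in $u$, $g$ odd in $u$, and $\max\tilde E(\alpha,g)\le d_k-\frac1n$. The values at $t=0,1$ have negative energy and are not moved. So $\alpha\star g\in\Gamma_k$, which contradicts the definition of $d_k$.

Put $u_n=s_n\star v_n$. Then $2Z(u_n)=\partial_s\tilde E(s_n,v_n)\to0$. The maps $\varphi\mapsto s_n\star\varphi$ are isomorphisms between the tangent spaces at $v_n$ and $u_n$, and they and their inverses are uniformly bounded. Hence $\{u_n\}$ is a Palais--Smale sequence.
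\end{proof}

\section{Compactness of Palais--Smale sequences}

In both lemmas below, the point is that the limiting multiplier $\e$ is positive. In that case $(Q+\e M)^{1/2}$ is an equivalent norm on $H^2$.

\begin{lemma}\label{PS1}
Let $\bar p<p<4$ and $p\le4^*$. Then $I|_{X\cap S_a}$ satisfies the Palais--Smale condition at every level $c<0$.
\end{lemma}

\begin{proof}
Let $\{u_n\}$ be a Palais--Smale sequence at level $c$. It is bounded by \eqref{coer}. Put $s_n=\|u_n\|_p^2$ and $\kappa_n=\min\{1,\sigma/s_n\}^{\frac p2-1}$. There is a bounded sequence $\{\e_n\}$ with
\begin{equation}\label{ps}
A^2u_n+\e_nu_n-\kappa_nf(u_n)\to0\quad\text{in }X^* .
\end{equation}
Along a subsequence, $\e_n\to\e$, $\kappa_n\to\kappa$, and $u_n\to u$ weakly in $X$ and almost everywhere. Testing \eqref{ps} with $u_n$ and using \eqref{G}, we find
$$\e_na^2=2s_nG'(s_n)-Q(u_n)+o(1)\ge-2I(u_n)+o(1).$$
Hence $\e\ge-2c/a^2>0$.

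Testing \eqref{ps} with $u$ gives $Q(u)+\e M(u)=\kappa P(u)$. Let $v_n=u_n-u$. By the Brezis--Lieb lemma, $P(u_n)=P(u)+P(v_n)+o(1)$. Subtracting the two tested equations, we obtain
$$Q(v_n)+\e M(v_n)=\kappa_nP(v_n)+o(1).$$
Moreover, $\kappa_n\|v_n\|_p^{p-2}\le\kappa_n\|u_n\|_p^{p-2}+o(1)\le\eta+o(1)$. By Lemma \ref{sob} and \eqref{sigma},
$$Q(v_n)+\e M(v_n)\le\eta\|v_n\|_p^2+o(1)\le\tfrac12Q(v_n)+o(1).$$
Thus $v_n\to0$ in $H^2$.
\end{proof}

\begin{lemma}\label{PS2}
Let $\bar p<p<4^*$ and $m=\frac{2p(1-\gamma_p)}{p\gamma_p-2}$. Let $\{u_n\}$ be a Palais--Smale sequence for $E|_{S_{a,r}}$ at a level $d>a^2/m$, with $Z(u_n)\to0$. Then a subsequence converges in $H^2$ to a solution of \eqref{eq}--\eqref{mass} with $\lambda\le-md/a^2<-1$.
\end{lemma}

\begin{proof}
The sequence is bounded by \eqref{GN} and \eqref{EZ}. Along a subsequence, $u_n\rightharpoonup u$ in $H^2$, $u_n\to u$ in $L^p$, and $E'(u_n)-\lambda u_n\to0$ in $(H^2_{rad})^*$ for some $\lambda\in\R$. Since $Z(u_n)\to0$,
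\begin{align*}
\lambda a^2&=-\|\nabla u_n\|_2^2-(1-\gamma_p)P(u_n)+o(1),\\
d&=-\tfrac12\|\nabla u_n\|_2^2+\tfrac{p\gamma_p-2}{2p}P(u_n)+o(1).
\end{align*}
Hence $\lambda a^2\le-(1-\gamma_p)P(u)\le-md$, and $\e=-\lambda-1>0$. Testing with $u_n-u$ gives $Q(u_n-u)+\e M(u_n-u)\to0$. By the principle of symmetric criticality \cite[Theorem 1.28]{Wi}, $u$ solves \eqref{eq}.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th2}}

We first classify the small radial solutions. This gives both the nonradiality in Theorem \ref{th1} and the uniqueness in Theorem \ref{th2}.

\begin{lemma}\label{branch}
Let $\bar p<p<4$ and $p\le4^*$. There are $\delta_0>0$ and radial solutions $U_\delta=\delta^{\frac1{p-2}}w_\delta\in H^2$ of \eqref{eqs} with $\e=\delta^2$, $0<\delta<\delta_0$, with the following properties.

\noindent$(1)$ The map $\delta\mapsto M(U_\delta)$ is continuous and strictly increasing. As $\delta\to0$, we have $w_\delta\to w_0$ in $L^p$, $\Theta(U_\delta)\to0$, and
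$$M(U_\delta)=\big(\tfrac12\|w_0\|_p^p+o(1)\big)\,\delta^{\frac{4-p}{p-2}}.$$

\noindent$(2)$ Let $u_n\in H^2_{rad}\setminus\{0\}$ solve \eqref{eqs} with $\e=\delta_n^2$, where $\delta_n\to0^+$ and $\Theta(u_n)\to0$. Then $u_n=\pm U_{\delta_n}$ for all large $n$.
\end{lemma}

\begin{proof}
For $\delta>0$, the function $u=\delta^{\frac1{p-2}}w$ is an $H^2$ solution of \eqref{eqs} with $\e=\delta^2$ if and only if $w\in L^p$ and
$$F(\delta,w):=w-K_\delta f(w)=0 .$$
The map $f:L^p\to L^{p'}$ is $C^1$. By Lemma \ref{K}, $F$ and $\partial_wF$ are continuous on $[0,1)\times L^p_{rad}$, and $F(0,w_0)=0$. We have
$$\partial_wF(0,w_0)=\mathrm{Id}-(p-1)\Pi,\qquad \Pi v:=K_0(|w_0|^{p-2}v).$$
By \eqref{K0}, $\Pi$ has range $\R w_0$ and $\Pi w_0=w_0$. So $\Pi$ is a projection, and $\mathrm{Id}-(p-1)\Pi$ is invertible because $p\ne2$.

The implicit function theorem gives a continuous curve $w_\delta$, $0\le\delta<\delta_0$, such that $w_\delta$ is the only zero of $F(\delta,\cdot)$ in a fixed neighbourhood of $w_0$ in $L^p_{rad}$. For $\delta>0$ the curve is $C^1$, and
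$$\|\partial_\delta w_\delta\|_p\le C\op{K_\delta'}\le C\delta^{2\beta-2}.$$

(1) A computation with the symbols shows that $2\delta K_\delta^2=K_\delta-\delta K_\delta'$. Put $f_\delta=f(w_\delta)$ and $q=\frac{4-p}{p-2}>0$. Then
$$M(U_\delta)=\delta^{\frac2{p-2}}\|K_\delta f_\delta\|_2^2=\delta^qH(\delta),\qquad H(\delta):=\tfrac12\langle(K_\delta-\delta K_\delta')f_\delta,f_\delta\rangle .$$
By Lemma \ref{K}, $H(\delta)\to\frac12\langle K_0f(w_0),f(w_0)\rangle=\frac12\|w_0\|_p^p$. Also
$$H'(\delta)=-\tfrac\delta2\langle K_\delta''f_\delta,f_\delta\rangle+\langle(K_\delta-\delta K_\delta')f_\delta,\partial_\delta f_\delta\rangle=O(\delta^{2\beta-2}).$$
Since $\beta>\frac12$, we get $\delta H'(\delta)\to0$. After decreasing $\delta_0$,
$$\frac d{d\delta}M(U_\delta)=\delta^{q-1}\big(qH(\delta)+\delta H'(\delta)\big)>0 .$$
Finally, $P(U_\delta)=\delta^{\frac p{p-2}}\|w_\delta\|_p^p$, and so $\Theta(U_\delta)=O(\delta+\delta^{2\beta-1})$.

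(2) Write $u_n=\delta_n^{\frac1{p-2}}r_nz_n$ with $r_n>0$ and $\|z_n\|_p=1$. Then
$$z_n=r_n^{p-2}K_{\delta_n}f(z_n),\qquad r_n^{p-2}=\delta_n^{-1}P(u_n)^{1-\frac2p}.$$
By Proposition \ref{equi}, $\delta_n^2\ge\frac{P(u_n)}{4M(u_n)}$ for large $n$. Therefore
$$r_n^{p-2}\op{K_{\delta_n}-K_0}\le C\delta_n^{2\beta-2}P(u_n)^{1-\frac2p}\le C\Theta(u_n)\to0 .$$
It follows that
\begin{equation}\label{zn}
z_n=r_n^{p-2}K_0f(z_n)+o(1)\quad\text{in }L^p .
\end{equation}
By \eqref{K0}, the first term on the right is a multiple of $w_0$. After changing the sign of $u_n$ where necessary, we obtain $z_n\to z:=w_0/\|w_0\|_p$. Then $K_0f(z_n)\to\|w_0\|_p^{2-p}z$, and \eqref{zn} forces $r_n\to\|w_0\|_p$. So $r_nz_n\to w_0$. By local uniqueness, $r_nz_n=w_{\delta_n}$ for large $n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}-(1).}
By Lemmas \ref{dk} and \ref{PS2}, for every large $k$ there is a radial solution with $E(\hat u_k)=d_k$ and $\hat\lambda_k\le-md_k/a^2<-1$. Since $d_k\to+\infty$, the assertion follows. \qed

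\medskip
\noindent\textbf{Proof of Theorem \ref{th1}-(2).}

\noindent\textbf{(i) Critical points of the truncated functional.}
We use the Lusternik--Schnirelmann theorem \cite{Sz}. It concerns an even $C^1$ functional, bounded below on a closed symmetric $C^1$ submanifold of a Banach space which does not contain $0$. It states that each finite minimax level defined by the genus is a critical value, provided the Palais--Smale condition holds at that level.

By \eqref{coer} and Lemmas \ref{ck} and \ref{PS1}, $I|_{X\cap S_a}$ thus has critical points $\tilde u_k$ with $I(\tilde u_k)=c_k<0$ and $c_k\to0$. By symmetric criticality, any critical point $u$ of $I|_{X\cap S_a}$ satisfies, for some $\e\in\R$,
\begin{equation}\label{trunc}
A^2u+\e u=\min\{1,\sigma/s\}^{\frac p2-1}f(u)\quad\text{in }\R^N,\qquad s=\|u\|_p^2 .
\end{equation}

\noindent\textbf{(ii) Removal of the truncation.}
Let $u$ be a critical point with $s>\sigma$, and put $w=(\sigma/s)^{1/2}u$. By \eqref{trunc}, $w$ solves the original equation \eqref{eqs}. It has $P(w)=\sigma^{p/2}$ and $M(w)\le a^2$, so $\Theta(w)\le\theta_0$ by \eqref{sigma}. Proposition \ref{equi} gives $\e>0$ and $J(w)\le-\ell\sigma^{p/2}$. In particular $Q(w)-P(w)=-\e M(w)<0$. From the definition of $G$,
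$$I(u)=J(w)+\frac12\Big(\frac s\sigma-1\Big)\big(Q(w)-P(w)\big)\le-\ell\sigma^{p/2}.$$
For large $k$ we have $c_k>-\ell\sigma^{p/2}$, and therefore $\|\tilde u_k\|_p^2\le\sigma$. For these $k$, the function $\tilde u_k\in S_a$ solves \eqref{eqs} with some $\e=\e_k$. Moreover, $J(\tilde u_k)=c_k$ and $\Theta(\tilde u_k)\le\theta_0$.

\noindent\textbf{(iii) Asymptotics and nonradiality.}
By Proposition \ref{equi}, $0<\e_ka^2\le P(\tilde u_k)\le|c_k|/\ell\to0$. Hence $\Theta(\tilde u_k)\to0$, and \eqref{equi1} gives
$$\frac{J(\tilde u_k)}{\e_ka^2}\to\frac{p-4}{2p}.$$
By \eqref{scale}, these are the limits stated in the theorem.

If infinitely many $\tilde u_k$ were radial, Lemma \ref{branch} would give $a^2=M(U_{\sqrt{\e_k}})\to0$ along a subsequence. This is impossible. We discard finitely many terms to conclude. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th1}-(3).}
Let $p<4^*$, and suppose that $u\ge0$, $u\not\equiv0$, is an $H^2$ solution of \eqref{eqs} with $\e>0$. By subcritical elliptic regularity, $u$ is a bounded classical solution which tends to $0$ at infinity. Since $\e>0$, such a solution decays exponentially \cite[Theorem 3.10]{BCDN}. After a cut-off, we may therefore test the equation with $(x_1-R)_+^4$. This gives
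$$\int_{\{x_1>R\}}u\,\Big[24+24(x_1-R)^2+(1+\e-u^{p-2})(x_1-R)^4\Big]dx=0 .$$
Let $R_0=\sup\{x_1:u(x)>0\}\in(-\infty,+\infty]$. If $R_0=+\infty$, take $R$ large. Otherwise take $R<R_0$ close to $R_0$. In both cases the bracket is positive on $\{R<x_1<R_0\}$. So the integral is positive, a contradiction. The same argument applies to $-u$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
Let $u\in S_a$ solve \eqref{eqs} for some $\e\in\R$, with $E(u)\le0$. Since $Z(u)=0$, \eqref{GN} and \eqref{EZ} give $\|\Delta u\|_2\le Ca$. Hence, for $a\le1$,
\begin{equation}\label{small}
P(u)\le Ca^p,\qquad\Theta(u)\le Ca^{\beta(p-2)},
\end{equation}
with $C$ independent of $a$ and $u$. For small $a$, Proposition \ref{equi} applies. It shows that $\e=\delta^2$ for some $\delta>0$, and that
\begin{equation}\label{small2}
\frac{P(u)}{4a^2}\le\delta^2\le\frac{P(u)}{a^2}\le Ca^{p-2}\le1 .
\end{equation}

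(1) Let $p\ge4$. We have $u=\delta^{-1}K_\delta f(u)$. By Lemma \ref{K} and \eqref{small2},
$$1\le C(\delta^{-1}+\delta^{2\beta-2})P(u)^{1-\frac2p}\le C\,a\,P(u)^{\frac12-\frac2p}+C\,\Theta(u).$$
Since $\frac12-\frac2p\ge0$, \eqref{small} shows that the right side is less than $1$ for small $a$. So no such $u$ exists.

(2) Let $p<4$. By Lemma \ref{branch}-(1), for small $a$ there is exactly one $\delta(a)\in(0,\delta_0)$ with $M(U_{\delta(a)})=a^2$. As $a\to0$, we have $\delta(a)\to0$ and $\Theta(U_{\delta(a)})\to0$. By \eqref{equi1},
\begin{equation}\label{JU}
J(U_{\delta(a)})=\Big(\frac{p-4}{2p}+o(1)\Big)\delta(a)^2a^2 .
\end{equation}
In particular $E(U_{\delta(a)})<0$, which proves existence.

Suppose that uniqueness fails along a sequence $a_n\to0$. Then there are radial solutions $u_n\in S_{a_n}$ with $E(u_n)\le0$ and $u_n\ne\pm U_{\delta(a_n)}$. By \eqref{small} and \eqref{small2}, Lemma \ref{branch}-(2) applies, so $u_n=\pm U_{\delta_n}$ for large $n$. Comparing masses gives $\delta_n=\delta(a_n)$, a contradiction.

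The three asymptotic formulas follow from Lemma \ref{branch}-(1) and \eqref{JU}, with $\e=\delta(a)^2$, after undoing the scaling \eqref{scale}. \qed

\end{document}
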